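# Two-Sided Bounds on the Bilayer Coupling in the Yttrium-Barium Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two identical, time-reversal invariant planes joined by an antiferromagnetic exchange $J_\perp$ obey $\chi_{even}^{-1}-\chi_{odd}^{-1}\ge 2J_\perp$ at every wavevector, Matsubara frequency and temperature, whatever the doping and the in-plane interactions. The random phase approximation (RPA) is the case of equality. For the usual spin-fluctuation theories, at any strength of the mode coupling, we derive a complementary inequality. For a given line shape, the two confine the product $\Delta=J_\perp\chi_{max}$ to a window fixed by the NMR cross-relaxation rate. For Y$_2$Ba$_4$Cu$_7$O$_{15}$, with a Gaussian or Lorentzian peak, the window is about 4% wide at 200 K and less than 20% wide at 120 K, and the correlation length grows by a factor between 1.5 and 2 over this range. We also obtain an upper limit on $J_\perp$ which needs no line shape, and prove that a large susceptibility locks the static responses of the two planes.

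---

Each bilayer of YBa$_2$Cu$_3$O$_{6+x}$ and its relatives contains two CuO$_2$ planes whose spins interact through an antiferromagnetic exchange $J_\perp$. In the metal, a direct probe of this exchange is the cross-relaxation experiment proposed by Monien and Rice [1] and performed on Y$_2$Ba$_4$Cu$_7$O$_{15}$ by Stern *et al.* [2]. Millis and Monien [3,4] analyzed it in the RPA. They found that $J_\perp\chi_{max}$ rises from about 0.2 at 200 K to 0.4 at 120 K, inferred a growing correlation length, and settled on $J_\perp\approx14$ meV. Later work on metallic bilayers has used the fluctuation exchange approximation [5] or the RPA again [6,7].

None of these treatments bounds its own error. The RPA is exact to first order in $J_\perp$, but higher orders involve multi-spin correlations of a strongly correlated plane. We shall see that a small $J_\perp\chi_{max}$ does not by itself make them small. In this letter we replace the RPA by two inequalities which hold to all orders, and apply them to NMR and neutron scattering.

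Consider one bilayer, with planes $l=1,2$ and sites $j$, and set $\hbar=k_B=1$. The susceptibility at Matsubara frequency $\nu$ is

$$
\chi^{ll'}(q,i\nu)=\int_0^{1/T}\! d\tau\sum_j e^{i\nu\tau-i\vec q\cdot\vec R_j}\left\langle S^{lz}_j(\tau)S^{l'z}_0(0)\right\rangle . \tag{1}
$$

We write $\chi_\parallel=\chi^{11}$ and $\chi_\perp=-\chi^{12}$, so that $\chi_{even}=\chi_\parallel-\chi_\perp$ and $\chi_{odd}=\chi_\parallel+\chi_\perp$. All of these refer to the fully coupled system. We work on a finite periodic lattice. The inequalities do not involve its size and so carry over to the thermodynamic limit.

Our first model is

$$
H=h\otimes1+1\otimes h+J_\perp\sum_j\vec S^{\,1}_j\cdot\vec S^{\,2}_j-V\sum_j n^1_jn^2_j , \tag{2}
$$

with $J_\perp>0$ and $V\ge0$. The choice $V=J_\perp/4$ gives the full superexchange interaction. The plane Hamiltonian $h$, which includes the chemical potential, need only be invariant under translations and time reversal. It may, for example, be a Hubbard, $t$-$J$ or three-band model at any filling. We shall show that for all $q$, $\nu$ and $T>0$

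$$
\chi_{even}\le\frac{\chi_{odd}}{1+2J_\perp\chi_{odd}},
\qquad\text{or equivalently}\qquad
\chi_\perp\ge J_\perp\left(\chi_\parallel^2-\chi_\perp^2\right). \tag{3}
$$

The RPA, $\chi^{-1}_{even,odd}=\chi_0^{-1}\pm J_\perp$, satisfies Eq. (3) with equality.

The proof uses reflection positivity [8-10] across the midplane of the bilayer. A single mirror plane was used in a similar way by Lieb and Schupp for frustrated magnets [11]. The standard consequences of the method would here be $\chi_\perp\ge0$ and the "Gaussian domination" bound $\chi_{even}\le1/(2J_\perp)$. (A different strengthening of Gaussian domination, for Ising spins, was found recently [12].) These standard bounds allow $\chi_\perp=0$ whenever $J_\perp\chi_\parallel\le1/2$, so they say nothing about cross-relaxation at the couplings found in Ref. [3]. The new step is to apply an external field and an independent shift of the spins, and to optimize over both.

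Let $\Theta$ be time reversal in one plane and put $\tilde O=\Theta O\Theta^{-1}$. This map is antilinear, preserves products, and obeys ${\rm Tr}\,\tilde O=({\rm Tr}\,O)^*$. Since $\tilde h=h$, $\tilde n_j=n_j$ and $\tilde S^\alpha_j=-S^\alpha_j$,

$$
H=h\otimes1+1\otimes\tilde h-\sum_\mu C_\mu\otimes\tilde C_\mu , \tag{4}
$$

where $C_\mu$ runs over $\sqrt{J_\perp}S^\alpha_j$ and $\sqrt V n_j$. These operators are even in the fermion fields, so no exchange signs arise between the planes. Time reversal also makes $\langle S^z\rangle$ vanish and the correlators in Eq. (1) real. With the symmetry between the planes and the spectral representation, this implies that $\chi_{even}$ and $\chi_{odd}$ are real and non-negative.

Let $u=(b,d)$ be a pair of real functions of $j$ and $\tau$. Define $h^u=h-\sum_jb_j(\tau)S^z_j$, and define $C^u_\mu$ by replacing $S^z_j$ with $S^z_j-d_j(\tau)$ in $C_\mu$. Use $u$ for plane 1 in Eq. (4) and a second pair $u'=(b',d')$ for plane 2. The result is

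$$
H^{uu'}(\tau)=H-\sum_j\left[(b_j-J_\perp d'_j)S^{1z}_j-(b'_j-J_\perp d_j)S^{2z}_j+J_\perp d_jd'_j\right]. \tag{5}
$$

Now expand $Z(u,u')={\rm Tr}\,{\cal T}\exp(-\int d\tau H^{uu'})$ in the terms $C^u_\mu\otimes\tilde C^{u'}_\mu$. The series converges absolutely because the operators are bounded. Each trace factorizes, giving

$$
Z(u,u')=\sum_{n\ge0}\ \sum_{\mu_1\ldots\mu_n}\int_{\tau_1<\cdots<\tau_n}\!\!d^n\tau\ F^u\,(F^{u'})^*,
$$

$$
F^u={\rm Tr}\,{\cal T}\Big[e^{-\int d\tau h^u}\prod_{m=1}^nC^u_{\mu_m}(\tau_m)\Big]. \tag{6}
$$

Thus $Z(u,u')$ is a scalar product, and the Schwarz inequality gives

$$
|Z(u,-u)|^2\le Z(u,u)\,Z(-u,-u). \tag{7}
$$

Choose $b_j(\tau)=b\,\psi_j(\tau)$ and $d_j(\tau)=d\,\psi_j(\tau)$, with $\psi_j\propto\cos(\vec q\cdot\vec R_j-\nu\tau)$ and $\sum_j\int d\tau\,\psi_j^2=1$. To second order in $b$ and $d$, Eq. (5) yields

$$
\ln\frac{Z(\pm u,\pm u)}{Z(0,0)}=J_\perp d^2+(b-J_\perp d)^2\chi_{odd},
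$$

$$
\ln\frac{Z(u,-u)}{Z(0,0)}=-J_\perp d^2+(b+J_\perp d)^2\chi_{even}. \tag{8}
$$

The zeroth-order terms in Eq. (7) cancel and there are no first-order terms, so the second-order terms obey the inequality. Set $b+J_\perp d=\delta$ and $b-J_\perp d=g\delta$, and let $\delta\to0$. For every real $g$ we obtain

$$
\chi_{even}\le\frac{(1-g)^2}{2J_\perp}+g^2\chi_{odd}. \tag{9}
$$

The values $g=0$ and $g=1$ give the two standard bounds. The minimum, at $g=(1+2J_\perp\chi_{odd})^{-1}$, gives Eq. (3).

Equation (3) has no converse of equal generality. Take isolated rungs whose sites are either empty or singly occupied, with fugacity $\zeta$ and $V=0$, and put $k=J_\perp/T$. The partition function of a rung is $Z=1+4\zeta+\zeta^2(e^{3k/4}+3e^{-k/4})$, and the static susceptibilities are

$$
\chi_{even}=\frac{\zeta+2\zeta^2e^{-k/4}}{2TZ},\qquad
\chi_{odd}=\frac{\zeta+2\zeta^2(e^{3k/4}-e^{-k/4})/k}{2TZ}. \tag{10}
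$$

Set $\zeta=\frac12\lambda ke^{-3k/4}$ with any $\lambda>0$, and let $k\to\infty$. Then $J_\perp\chi_\parallel\to0$ while $\chi_{odd}/\chi_{even}\to1+\lambda$. The RPA underestimates $\chi_\perp$ by an arbitrarily large factor, although its apparent expansion parameter vanishes. A lower bound on $J_\perp\chi_{max}$ therefore requires some information about the planes.

Our second model supplies it. We represent the spins by three-component fields, $\vec S^{\,l}_j=(-1)^le^{i\vec Q\cdot\vec R_j}\vec\phi^{\,l}_j$ with $\vec Q=(\pi,\pi)$. We divide imaginary time into steps of arbitrary length $\epsilon$, write $x=(j,\tau)$, and take the action

$$
{\cal S}=\sum_{l,x}U\!\left(|\vec\phi^{\,l}_x|^2\right)-\sum_{l,\,x\ne y}K_{x-y}\,\vec\phi^{\,l}_x\cdot\vec\phi^{\,l}_y-\epsilon J_\perp\sum_x\vec\phi^{\,1}_x\cdot\vec\phi^{\,2}_x . \tag{11}
$$

We require that $K\ge0$ and that $U$ be smooth, convex and confining. Both may depend on temperature.

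This class contains the overdamped, $z=2$ theory of a commensurate nearly antiferromagnetic metal [13], with bare propagator proportional to $(\xi_0^{-2}+q^2+|\nu|/\Gamma)^{-1}$ and a repulsive quartic term of any size. To see this, discretize $q^2$ by nearest-neighbor differences and $|\nu|$ as $(2/\epsilon)|\sin(\nu\epsilon/2)|$. Then $K\ge0$, because

$$
\left|\sin\frac\theta2\right|=\frac2\pi-\frac4\pi\sum_{n\ge1}\frac{\cos n\theta}{4n^2-1}.
$$

The $z=1$ theory is also included, and the nonlinear sigma model is a limiting case.

Equation (3) holds for Eq. (11) as well, since expanding the interplane term gives Eq. (6) with integrals in place of traces. For linear $U$ the theory is Gaussian and Eq. (3) is an equality, so it cannot be improved at any value of $J_\perp\chi_\parallel$.

For this model the correlators $G^{ll'}_{xy}=\langle\phi^{lz}_x\phi^{l'z}_y\rangle$ also satisfy

$$
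0\le G^{12}_{xy}\le\epsilon J_\perp\sum_wG^{11}_{xw}G^{22}_{wy}. \tag{12}
$$

This is an inequality of the type found by Simon and by Aizenman and Simon for classical ferromagnets [14], and we follow the Ward identity method of the latter. Let $\phi$ denote the $z$ component of $\vec\phi$, and $\pi$ one transverse component. In $\langle\phi^1_x\pi^2_y\rangle$, change variables by an infinitesimal rotation of plane 1 alone, $\delta\phi^1=\pi^1$ and $\delta\pi^1=-\phi^1$. Only the last term of Eq. (11) varies, so

$$
G^{12}_{xy}=\epsilon J_\perp\sum_w\left[\langle\phi^1_x\phi^1_w\,\pi^2_w\pi^2_y\rangle-\langle\phi^1_x\phi^2_w\,\pi^1_w\pi^2_y\rangle\right]. \tag{13}
$$

Expanding $e^{-\cal S}$ in $K$ and $J_\perp$ shows that every monomial in the field components has a non-negative average. Hence $G^{12}\ge0$, and dropping the second term of Eq. (13) gives an upper bound.

It remains to show that the first average is at most $G^{11}_{xw}G^{22}_{wy}$. Inequalities of this kind are due to Dunlop and to Kunz, Pfister and Vuillermot [15]; we include the short argument. It uses two published results.

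(i) In a ferromagnetic Ising or XY model, the pair variables $\sigma\sigma'$ or $\cos(\alpha-\alpha')$ have non-negative means and covariances [16].

(ii) If a density $p$ on a product of intervals obeys $\partial_m\partial_n\ln p\ge0$ for all $m\neq n$, then increasing functions have non-negative covariance [17].

At each site of both planes write $\vec\phi=(s\cos\alpha,\,s\sin\alpha,\,t\sigma)$, with $s,t\ge0$ and $\sigma=\pm1$. At fixed amplitudes, the $\sigma$ and the $\alpha$ form independent Ising and XY ferromagnets with couplings proportional to $tt'$ and $ss'$. By (i), the conditional averages $tt'\langle\sigma\sigma'\rangle$ of $\phi\phi'$ and $\frac12ss'\langle\cos(\alpha-\alpha')\rangle$ of $\pi\pi'$ increase with every $t$ and every $s$, respectively. The amplitudes have density

$$
p\propto Z_{Ising}(t)\,Z_{XY}(s)\prod s\,e^{-U(s^2+t^2)} .
$$

By (i), the mixed second derivatives of $\ln Z_{Ising}$ and $\ln Z_{XY}$ are non-negative. The only remaining mixed derivative is on a single site, $\partial_s\partial_t\ln p=-4stU''\le0$. Thus (ii) applies in the variables $(t,-s)$. In these variables one conditional average increases and the other decreases, so their covariance is non-positive. This proves Eq. (12).

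We now apply these results to NMR. Let $A_q$ be the hyperfine form factor and let a bar denote the average over the Brillouin zone. In the normalization of Ref. [3], the in-plane and cross-relaxation rates are given by the static susceptibilities as [1,18]

$$
T_2^{-2}=\overline{A^4\chi_\parallel^2}-\Big(\overline{A^2\chi_\parallel}\Big)^2,\qquad
T_{2\perp}^{-2}=\overline{A^4\chi_\perp^2}. \tag{14}
$$

In these materials $A_q=\frac12A_Q(1-\gamma_q)$, with $\gamma_q=\frac12(\cos q_x+\cos q_y)$ [19]. If the form factors of the two planes differ by a constant factor, $A^2$ and $T_2$ stand for geometric means [4].

Write $\chi_\parallel(q)=\chi_{max}f(q)$ with $\max f=1$, and define $\Delta=J_\perp\chi_{max}$ and $R=T_2/T_{2\perp}$. The line shape enters through two numbers,

$$
\kappa^2=\frac{\overline{A^4f^2}-\big(\overline{A^2f}\big)^2}{\overline{A^4f^4}},\qquad
\eta=\frac{\overline{A^4f^6}}{\overline{A^4f^4}}\le1 . \tag{15}
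$$

Our main result for the experiment is that, if $\eta\kappa^2R^2<1$,

$$
\kappa R\ \le\ \Delta\ \le\ \frac{\kappa R}{1-\eta\kappa^2R^2}. \tag{16}
$$

The upper bound holds for both models. The lower bound holds for Eq. (11), with no condition on $R$.

Both bounds start from the identity $(\kappa R)^2=\overline{A^4\chi_\perp^2}\big/\big(\chi_{max}^2\overline{A^4f^4}\big)$. For the upper bound, note that Eq. (3) implies $\chi_\perp\ge0$. Solving the quadratic then gives

$$
\chi_\perp\ge\chi_\parallel\,\rho(J_\perp\chi_\parallel),\qquad \rho(s)=\frac{2s}{1+\sqrt{1+4s^2}} . \tag{17}
$$

The function $\rho$ is increasing, with inverse $s=\rho/(1-\rho^2)$. Also $[\rho(s)/s]^2$ is convex in $s^2$, being a convex decreasing function of the concave quantity $\sqrt{1+4s^2}$. Jensen's inequality with weight $A^4f^4$ therefore gives $\eta(\kappa R)^2\ge\rho(\sqrt\eta\,\Delta)^2$. Inverting $\rho$ yields the upper bound.

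For the lower bound, sum Eq. (12) over imaginary time and convolve it with the real-space transform of $A^2_{Q+k}$. That transform is non-negative, because $A_{Q+k}\propto1+\gamma_k$. Both sides remain non-negative at every separation, so we may square and sum over separations. Parseval's theorem gives $\overline{A^4\chi_\perp^2}\le J_\perp^2\,\overline{A^4\chi_\parallel^4}$, which is $\kappa R\le\Delta$.

Equation (16) holds for any correlation length $\xi$. For large $\xi$, two-dimensional integration gives $(\kappa^2,\eta)=(2,\frac23)$ for a Gaussian peak and $(3,\frac35)$ for a Lorentzian. The measured ratios [2,3] then give the following windows. Here and below we use published central values, and experimental errors must be added.

| $T$ | $R$ | $\Delta$, Gaussian | $\Delta$, Lorentzian |
|---|---|---|---|
| 200 K | 0.15 | 0.21 to 0.22 | 0.26 to 0.27 |
| 120 K | 0.30 | 0.42 to 0.48 | 0.52 to 0.62 |

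Reference [3] defines its parameter $\Delta_0$ with the susceptibility of an isolated plane. In the RPA $\Delta=\Delta_0/(1-\Delta_0^2)$, so its estimates become 0.21 and 0.48, in agreement with the Gaussian column. For the theories of Eq. (11), the sum of all corrections to the RPA thus matters less than the choice between these two line shapes.

The magnitude of $J_\perp$ can be bounded with no line shape and no estimate of $\chi_{max}$. For either model and $R<1$,

$$
J_\perp\le\frac{4}{5^{5/4}}\big(\overline{A^8}\big)^{1/4}\frac{T_2R}{1-R^2}\le0.286\,A_Q^2T_2\,\frac{R}{1-R^2}. \tag{18}
$$

To prove this, put $Y=A^2\chi_\perp$, $W=A^2(\chi_\parallel^2-\chi_\perp^2)^{1/2}$ and $m=\overline{W^2}$. Since $W\le A^2\chi_\parallel$, Eq. (14) gives $T_2^{-2}-T_{2\perp}^{-2}\le m-\overline W^{\,2}$. Equation (3) reads $W^2\le A^2Y/J_\perp$, whence

$$
W^2\le W^{2/5}\,(Y^2/J_\perp^2)^{2/5}\,(A^8)^{1/5}.
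$$

Hölder's inequality now gives $m^5\le\overline W^{\,2}M^4$, where $M=(\overline{A^8})^{1/4}/(J_\perp T_{2\perp})$. Therefore

$$
T_2^{-2}-T_{2\perp}^{-2}\le m-m^5/M^4\le4\cdot5^{-5/4}M ,
$$

which is the first inequality in Eq. (18). The second follows from $\overline{\gamma^{2n}}=\binom{2n}{n}^2/16^n$, which gives $\overline{(1-\gamma)^8}=20.65$.

Little more can be extracted from the two rates alone. A Gaussian theory with $\chi_\parallel\propto A_q^2$ and small $R$ gives equality with the coefficient 0.23 in place of 0.286. For orientation, the in-plane data on YBa$_2$Cu$_3$O$_7$ quoted in Ref. [4] correspond to $(A_Q^2T_2)^{-1}\approx2\ {\rm eV}^{-1}$, and the rates in Y$_2$Ba$_4$Cu$_7$O$_{15}$ are somewhat larger [5,19]. With $R=0.3$ we find $J_\perp\lesssim50$ meV. This is well above the estimate of Ref. [4], but it applies to every plane Hamiltonian allowed in Eq. (2).

We next ask whether the correlation length depends on temperature. Stern *et al.* favored a constant $\xi$ [19], while Ref. [3] argued from the RPA that it grows. Take the model of Eq. (11) with fixed $J_\perp$, and suppose that $\kappa$ and $\eta$ are the same at the two temperatures. Equation (16) gives

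$$
2\,(1-0.0225\,\eta\kappa^2)\le\frac{\chi_{max}(120\ {\rm K})}{\chi_{max}(200\ {\rm K})}\le\frac{2}{1-0.09\,\eta\kappa^2}, \tag{19}
$$

where the upper bound applies if its denominator is positive. The measured $T_2$ follows a Curie-Weiss law, approximately $T_2\propto T+200$ K [19], so $1/T_2$ increases by a factor of only 1.25.

If $f(q)$ were independent of temperature, the ratio in Eq. (19) would equal this factor. That requires $\eta\kappa^2>16$, whereas the Gaussian and Lorentzian values are $4/3$ and $9/5$. Every fixed line shape with $\eta\kappa^2\le16$ is thus excluded, however strong the mode coupling.

If instead $f$ is a fixed function of $|\vec q-\vec Q|\xi$ with $\xi$ large, then $\xi\propto\chi_{max}T_2$. For either of the two standard shapes, Eq. (19) gives

$$
1.5<\frac{\xi(120\ {\rm K})}{\xi(200\ {\rm K})}<2.0 . \tag{20}
$$

Neutron scattering separates the even and odd channels, and their susceptibilities follow from the spectra by the Kramers-Kronig relation. Since the right side of the first form of Eq. (3) is concave in $\chi_{odd}$, that inequality survives any common average over $q$. It may be applied directly to resolution-broadened or zone-integrated data.

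For the static response at the peak, Eq. (17) and the sum of Eq. (12) over all separations give

$$
\frac{1-\Delta}{1+\Delta}\le\frac{\chi_{even}}{\chi_{odd}}\le\sqrt{1+4\Delta^2}-2\Delta . \tag{21}
$$

Again the upper bound holds for both models and the lower bound for Eq. (11). Millis and Monien proposed that the planes lock at low doping, but noted that the RPA is unreliable there. Equation (21) proves that the static responses lock as $\Delta$ grows. Their estimates for YBa$_2$Cu$_3$O$_{6.63}$ [4] are $J_\perp\approx14$ meV and, in our units, $\chi_{max}\gtrsim60\ {\rm eV}^{-1}$. These imply $\chi_{even}/\chi_{odd}<0.3$. Equation (3) also holds in the superconducting state, although it does not determine the origin of the 41 meV peak.

Two idealizations of Ref. [3] remain in our analysis. The first is that the planes are electronically equivalent, which is only approximately true in Y$_2$Ba$_4$Cu$_7$O$_{15}$ [4,5]. The proof of Eq. (12) does not use this equivalence, but that of Eq. (3) does.

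The second is the neglect of coherent interplane hopping $t_\perp$, and this assumption cannot simply be dropped. For free electrons at $q=0$ and low temperature, $\chi_{even}$ averages the density of states over the two energies $\mu\pm t_\perp$, while $\chi_{odd}$ averages it over the interval between them. A strictly convex density of states then gives $\chi_{even}>\chi_{odd}$. An observed violation of Eq. (3) in a symmetric bilayer would therefore show that exchange is not the only relevant coupling.

In summary, the RPA for an exchange-coupled bilayer is the limiting case of an exact inequality, and the $J_\perp$ it extracts from the two susceptibilities is never too small. For arbitrary planes that value can be far too large. For unfrustrated spin-fluctuation theories, the relative error in the coupling is bounded by the square of the measured cross-relaxation ratio, times a line-shape factor. Within those theories the size of $J_\perp\chi_{max}$ and the growth of the correlation length follow from the data without any expansion in the interplane or in-plane interactions.

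---

[1] H. Monien and T. M. Rice, Physica C **235-240**, 1705 (1994).

[2] R. Stern, M. Mali, J. Roos and D. Brinkmann, Phys. Rev. B **52**, R15734 (1995).

[3] A. J. Millis and H. Monien, arXiv:cond-mat/9506088.

[4] A. J. Millis and H. Monien, Phys. Rev. B **54**, 16172 (1996).

[5] G. Hildebrand, E. Arrigoni, J. Schmalian and W. Hanke, arXiv:cond-mat/9806155.

[6] J. Brinckmann and P. A. Lee, arXiv:cond-mat/0107138.

[7] I. Eremin, D. K. Morr, A. V. Chubukov and K. Bennemann, arXiv:cond-mat/0611267.

[8] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[9] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[10] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); A. Jaffe and B. Janssens, arXiv:1607.07126.

[11] E. H. Lieb and P. Schupp, Phys. Rev. Lett. **83**, 5362 (1999); arXiv:math-ph/9910037.

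[12] Z. Qiu, arXiv:2611.31872, Proposition 6.1.

[13] J. A. Hertz, Phys. Rev. B **14**, 1165 (1976); A. J. Millis, H. Monien and D. Pines, Phys. Rev. B **42**, 167 (1990); A. J. Millis, Phys. Rev. B **48**, 7183 (1993).

[14] B. Simon, Commun. Math. Phys. **77**, 111 (1980); M. Aizenman and B. Simon, *ibid.* **77**, 137 (1980).

[15] F. Dunlop, Commun. Math. Phys. **49**, 247 (1976); H. Kunz, C.-E. Pfister and P.-A. Vuillermot, J. Phys. A **9**, 1673 (1976).

[16] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[17] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); for continuous variables, C. J. Preston, *ibid.* **36**, 233 (1974).

[18] C. H. Pennington and C. P. Slichter, Phys. Rev. Lett. **66**, 381 (1991).

[19] R. Stern, M. Mali, J. Roos and D. Brinkmann, Phys. Rev. B **51**, 15478 (1995); arXiv:supr-con/9411001.
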